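\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\pp}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\Si}{\Sigma}
\newcommand{\Ga}{\Gamma}
\newcommand{\De}{\Delta}
\DeclareMathOperator{\Pic}{Pic}

\numberwithin{equation}{section}

\begin{document}
\title[Even sets of $(-4)$-curves]{Even sets of $(-4)$-curves on rational surfaces with double cover of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth rational surface and let $S\to X$ be the double cover branched on an even set of $n$ disjoint $(-4)$-curves. Mart\'\i\ S\'anchez proved that $S$ has non-negative Kodaira dimension and characterized the cases of Kodaira dimension $0$ and $1$, leaving open whether $S$ can be of general type. We show that it can, already for $n=2$, which is the least possible value. We construct minimal examples with $K_S^2=2$ for $n=2,3,4,5$, and with $K_S^2=4$ for $n=6,8$.
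\end{abstract}

\maketitle

\section{Introduction}

A set of disjoint smooth curves $C_1,\dots,C_n$ on a smooth surface $X$ is \emph{even} if $C_1+\dots+C_n$ is divisible by $2$ in $\Pic(X)$. When $X$ is rational, an even set is the branch locus of a unique double cover $S\to X$. If the $C_i$ are $(-2)$-curves, then $S$ is ruled, $n$ can be arbitrarily large, and the geometry of $X$ is well understood (see \cite{DMP}, \cite{CCM}).

Even sets of $(-4)$-curves were studied by Mart\'\i\ S\'anchez \cite{MS}. She showed that $n\le 12$ and $\kappa(S)\ge 0$, and she characterized the cases $\kappa(S)=0$ and $\kappa(S)=1$, both of which occur. For $S$ of general type she obtained necessary conditions; for instance, a regular minimal $S$ has $2\le K_S^2\le 8$ (\cite[\S 6]{MS}). The existence of such covers was left open and, as far as we know, no example has been pointed out since.

In this paper we settle the existence question.

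\begin{thm}\label{two}
For each $n\in\{2,3,4,5\}$ there is a smooth rational surface with an even set of $n$ disjoint $(-4)$-curves whose double cover $S$ is minimal of general type, with $K_S^2=2$, $p_g(S)=1$ and $q(S)=0$. For $n=1$ the double cover is never of general type.
\end{thm}

\begin{thm}\label{four}
For $n=6$ and for $n=8$ there is a smooth rational surface with an even set of $n$ disjoint $(-4)$-curves whose double cover $S$ is minimal of general type, with $K_S^2=4$, $p_g(S)=1$ and $q(S)=0$.
\end{thm}

The ramification curves of $S\to X$ are $(-2)$-curves. So in every example the canonical model of $S$ has an involution with finitely many fixed points and rational quotient. This cannot happen on a smooth surface of general type, where an involution with finitely many fixed points has a quotient of general type.

Section \ref{invariants} contains the numerical facts that we need. Theorem \ref{two} is proved in Section \ref{sectwo}. For $n=4,5$ the surface $X$ is a conic bundle, which we construct by prescribing its intersection with the faces of a tetrahedron. For $n=2,3$ we contract the curves of the example with $n=4$ and smooth some of the resulting singular points; the use of $\Q$-Gorenstein smoothings of rational surfaces follows \cite{LP}. The examples of Theorem \ref{four} are in Section \ref{examples}. They are desingularizations of degenerate Campedelli surfaces. These degenerations are known (see \cite{AP}), and our contribution there is to single out those for which the desingularization is rational and the exceptional curves form an even set.

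\medskip
\noindent{\bf Notation and conventions.} The base field is $\C$ and surfaces are projective. A $(-m)$-curve is a smooth rational curve of self-intersection $-m$. The symbol $\equiv$ stands for linear equivalence. The letters $i,j,k,l$, when they occur together, denote distinct elements of $\{1,2,3,4\}$.

\section{The invariants}\label{invariants}

Let $C_1,\dots,C_n$ be a non-empty even set of disjoint $(-4)$-curves on a smooth rational surface $X$, and let $\pi\colon S\to X$ be the associated double cover. We write
$$C_1+\dots+C_n\equiv 2L,\qquad D:=K_X+L.$$
Thus $L^2=-n$, $K_XL=n$ and $DC_i=0$ for every $i$. The following lemma is elementary (cf. \cite{MS}).

\begin{lem}\label{basic}
\begin{enumerate}
\item $K_S\equiv\pi^*D$, $K_S^2=2D^2$ and $\chi(\OO_S)=2$. In particular, $S$ is minimal of general type if and only if $D$ is nef and $D^2>0$.
\item If $D$ is nef and $D^2>0$, then $h^0(X,2D)=D^2+1$, and no non-zero section of $2D$ vanishes on all the $C_i$.
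\item If $S$ is of general type, then $n\ge 2$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $DL=0$, statement (1) follows from the formulae for double covers (\cite[V.22]{BHPV}).

The divisor $2D$ is $\Q$-linearly equivalent to $K_X+\frac12\sum C_i+D$. Under the assumptions of (2), Kawamata--Viehweg vanishing therefore gives $h^0(2D)=1+D(2D-K_X)=1+D^2$. A section of $2D$ that vanishes on all the $C_i$ comes from a section of $2K_X$, so it is zero.

For (3), note that $D$ is big. Let $\theta$ be an irreducible curve with $D\theta<0$. Then $\theta^2<0$ and $\theta$ is not one of the $C_i$, so $L\theta\ge 0$ and $K_X\theta<0$. Hence $\theta$ is a $(-1)$-curve and $L\theta=0$. Contracting $\theta$ changes neither the even set nor the birational class of $S$. So we may assume that $D$ is nef. As $2D$ is trivial on each $C_i$, statement (2) gives $n\ge D^2+1\ge 2$.
\end{proof}

\section{The case $K_S^2=2$}\label{sectwo}

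The aim of this section is to prove Theorem \ref{two}.

\subsection{A family of conic bundles}

Let $a=(a_1,\dots,a_4)$ be a quadruple of linear forms on $\pp^1$. We call $a$ \emph{admissible} if the ten forms $a_i$ and $a_i-a_j$ ($i<j$) are pairwise linearly independent. We assume this from now on, and we denote by $\tau_{ij}=\tau_{ji}\in\pp^1$ the zero of $a_i-a_j$.

Let $y_1,\dots,y_4$ be coordinates on $\pp^3$ and consider the threefold
$$W:=\{a_1y_1+a_2y_2+a_3y_3+a_4y_4=0\}\subset\pp^1\times\pp^3.$$
It is the blow-up of $\pp^3$ along a line, and the first projection $f\colon W\to\pp^1$ is a $\pp^2$-bundle. Let $F$ be the class of a fibre of $f$ and let $H$ be the pull back of a plane. Then
$$K_W\equiv-3H-F,\qquad H^3=H^2F=1,\qquad F^2=0.$$
Looking at the fibres of $f$ one sees that
\begin{equation}\label{acyclic}
H^p(W,\,bH+cF)=0\quad\text{for $b\in\{-1,-2\}$ and all $p$, $c$}.
\end{equation}

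The \emph{faces} $W_i:=W\cap\{y_i=0\}$ form a divisor $T\in|4H|$ with simple normal crossings. The \emph{edge} $e_{ij}:=W_i\cap W_j$ is the section of $f$ given by $a_ky_k+a_ly_l=0$. The \emph{vertex} $W_i\cap W_j\cap W_k$ is a point lying over the zero of $a_l$. We denote by $R_{ij}$ the line $W_i\cap f^{-1}(\tau_{ij})$. Thus $R_{ij}$ and $R_{ji}$ are distinct lines in the same fibre, and they meet on $e_{ij}$.

Next we define a conic on each face. To fix ideas, take $W_4$. Let $p_1a_1+p_2a_2+p_3a_3=0$ be the linear relation among $a_1,a_2,a_3$. All the $p_i$ are non-zero, and $W_4$ is the blow-up of the plane $y_4=0$ at $(p_1:p_2:p_3)$. We call this point the \emph{centre} of the face. Set
$$\alpha_1=\frac{p_2+p_3}{p_1},\qquad \alpha_2=\frac{p_1+p_3}{p_2},\qquad \alpha_3=\frac{p_1+p_2}{p_3},$$
and let $\Ga_4\subset W_4$ be the pull back of the conic
\begin{equation}\label{conic}
\sum_{i=1}^3\alpha_iy_i^2-\sum_{1\le i<j\le 3}(1+\alpha_i\alpha_j)y_iy_j=0.
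\end{equation}
For $y_3=0$ this equation becomes $(\alpha_1y_1-y_2)(y_1-\alpha_2y_2)=0$. At $\tau_{23}$ we have $a_1=-\alpha_1a_2$, and at $\tau_{13}$ we have $a_2=-\alpha_2a_1$. So $\Ga_4$ meets $e_{34}$ in the points over $\tau_{23}$ and $\tau_{13}$. Defining $\Ga_1,\Ga_2,\Ga_3$ in the same way, we get by symmetry:
\begin{equation}\label{edge}
\text{$\Ga_i$ cuts on $e_{ij}$ the two points lying over $\tau_{jk}$ and $\tau_{jl}$.}
\end{equation}
In particular the $\Ga_i$ are reduced and pairwise disjoint.

\begin{lem}\label{glue}
There is a unique divisor $\Si=\Si(a)\in|2H+3F|$ that cuts on each face $W_i$ the curve $Z_i:=\Ga_i+\sum_{j\ne i}R_{ij}$.
\end{lem}

\begin{proof}
Let $Q_i\in H^0(W_i,2H+3F)$ be an equation of $Z_i$. By \eqref{edge}, both $Z_i$ and $Z_j$ cut on $e_{ij}$ the five points over $\tau_{ij},\tau_{ik},\tau_{il},\tau_{jk},\tau_{jl}$. Hence $Q_i=c_{ij}Q_j$ on $e_{ij}$ for some $c_{ij}\in\C^*$. None of these five points is a vertex, so evaluation at the vertices gives $c_{ij}c_{jk}c_{ki}=1$. We can therefore rescale the $Q_i$ so that all the $c_{ij}$ are equal to $1$, and this determines them up to a common factor. They now glue to a section of $2H+3F$ on $T$. The restriction map $H^0(W,2H+3F)\to H^0(T,2H+3F)$ is bijective, by \eqref{acyclic} applied to $-2H+3F$.
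\end{proof}

We say that an admissible $a$ is \emph{good} if none of the four conics passes through the centre of its face, and $\Si$ is smooth at the singular points of the $\Ga_i$, if there are any.

\begin{prop}\label{bundle}
Assume that $a$ is good. Then:
\begin{enumerate}
\item $\Si$ is a rational surface with at most rational double points, and it is smooth along $Z_1,\dots,Z_4$;
\item $\Ga_1+\dots+\Ga_4\equiv 2L$, where $L=2H-3F$;
\item $D=K_\Si+L$ is nef and $D^2=1$;
\item each $\Ga_i$ is either a $(-4)$-curve or the union of two $(-3)$-curves that meet transversally at one point.
\end{enumerate}
\end{prop}

\begin{proof}
The divisor $\Si$ does not contain the plane $f^{-1}(\tau_{ij})$, because $Z_k$ has no component in that plane. So the fibre of $\Si\to\pp^1$ over $\tau_{ij}$ is the conic $R_{ij}+R_{ji}$.

Since $Z_i$ is a Cartier divisor on $\Si$, the surface $\Si$ is smooth at the smooth points of $Z_i$. By \eqref{edge}, a point of $\Ga_i\cap R_{ij}$ does not lie on $e_{ij}$. It is therefore a smooth point of the fibre $R_{ij}+R_{ji}$, and so of $\Si$. The remaining singular points of $Z_i$ are singular points of $\Ga_i$. Hence $\Si$ is smooth along the $Z_i$.

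The union of the $Z_i$ contains the ample divisor $Z_1+R_{12}+R_{21}$, so the singularities of $\Si$ are isolated. Thus $\Si$ is normal. It is connected, being ample on $W$, and its general fibre over $\pp^1$ is a smooth conic. So $\Si$ is an irreducible rational surface. By \eqref{acyclic} we have $H^p(\OO_\Si)=0$ for $p>0$. Then $\Si$ and its desingularization have the same holomorphic Euler characteristic, and the singularities of $\Si$ are rational. They are also Gorenstein, and this proves (1).

Adding the relations $Z_i\equiv H$ and using $R_{ij}+R_{ji}\equiv F$, we get $\sum\Ga_i\equiv 4H-6F$, which is (2).

On $\Si$ we have $K_\Si\equiv 2F-H$, $H^2=5$ and $HF=2$. So $D\equiv H-F$ and $D^2=1$. Let $\theta$ be a component of some $\Ga_i$. Since the conic does not pass through the centre, $\theta$ is isomorphic to a line or to a smooth conic, and $F\theta=H\theta$. Hence $D\theta=0$ and $K_\Si\theta=H\theta$. The first equality and the relation $4D\equiv 2F+\sum\Ga_i$ show that $D$ is nef. The second equality gives (4) by adjunction.
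\end{proof}

\begin{lem}\label{good}
\begin{enumerate}
\item A general $a$ is good, and its four conics are smooth.
\item There is a good $a$ for which exactly one conic is singular.
\end{enumerate}
\end{lem}

\begin{proof}
For $(p_1:p_2:p_3)=(1:1:1)$ equation \eqref{conic} reads
$$2(y_1^2+y_2^2+y_3^2)-5(y_1y_2+y_1y_3+y_2y_3)=0.$$
This conic is smooth and does not contain $(1:1:1)$. So the conic attached to a general triple of linear forms is smooth and avoids the centre. This proves (1).

For (2), fix $a_1,a_2,a_3$ with $(p_1:p_2:p_3)=(6:3:-2)$. Then \eqref{conic} is
$$(3y_1-4y_2-18y_3)(2y_1-12y_2+9y_3)=0.$$
This conic avoids the centre. Its singular point $v=(36:9:4)$ is on no edge, and it lies over the point $\tau\in\pp^1$ at which $(a_1:a_2:a_3)=(5:-16:-9)$. For general $a_4$ the quadruple $a$ is admissible, and by the first part of the proof the other three conics are smooth and avoid their centres.

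It remains to see that $\Si(a)$ is smooth at $v$ for general $a_4$. The equation of $\Si(a)$ depends algebraically on the admissible quadruple $a$, so it suffices to check this for one $a_4$ such that $a$ is admissible. Take $a_4=a_1+cm$, where $m$ is a non-zero linear form vanishing at $\tau$ and $c\in\C$ is general. The values of $a_1,a_2,a_3$ at $\tau$ are distinct and non-zero, so $a$ is admissible. Now $\tau_{14}=\tau$, and as in the proof of Proposition \ref{bundle} the fibre of $\Si$ over $\tau$ is $R_{14}+R_{41}$. This fibre is smooth at $v$, because $v\notin e_{14}$. Hence $\Si$ is smooth at $v$.
\end{proof}

\subsection{The proof of Theorem \ref{two}}

We recall some facts on $\Q$-Gorenstein deformations. Let $Y$ be a normal surface whose singularities are rational double points and points of type $\frac14(1,1)$.

(a) The $\Q$-Gorenstein deformation space of a point of type $\frac14(1,1)$ is a disc with coordinate $t$, and the corresponding family is
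\begin{equation}\label{local}
\{xy=z^2+t\}/\pm1 .
\end{equation}
Its fibres are smooth for $t\ne0$ (\cite[\S 3]{KSB}).

(b) Let $\De$ be the base of the semiuniversal $\Q$-Gorenstein deformation of $Y$. Let $d$ be the sum of the dimensions of the $\Q$-Gorenstein deformation spaces of the singular points. Since there are no local obstructions, one has $\dim\De\ge h^1(T_Y)-h^2(T_Y)+d$. The deformation is universal if $H^0(T_Y)=0$ (see \cite[\S 3]{Ha}).

(c) If $X\to Y$ is the minimal resolution and $E$ is the reduced exceptional divisor, then $H^p(Y,T_Y)\cong H^p(X,T_X(-\log E))$ for all $p$ (\cite{BW}, \cite[\S 2]{LP}).

\begin{proof}[Proof of Theorem \ref{two}]
The assertion for $n=1$ is Lemma \ref{basic} (3). An irregular minimal surface of general type satisfies $K^2\ge 2\chi$ (\cite{Bo}). So, by Lemma \ref{basic} (1), it is enough to find even sets for which $D$ is nef and $D^2=1$. We proceed in steps.

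\medskip
\noindent{\bf Step 1:} {\em The cases $n=4$ and $n=5$.}

\smallskip
For $n=4$, take $a$ as in Lemma \ref{good} (1) and let $X$ be the minimal resolution of $\Si(a)$. By Proposition \ref{bundle}, the curves $\Ga_1,\dots,\Ga_4$ have the required properties.

For $n=5$, take $a$ as in Lemma \ref{good} (2). Let $X$ be the minimal resolution of $\Si(a)$, blown up at the singular point of the singular conic, and let $\theta$ be the exceptional curve of this blow-up. The strict transform of $\sum\Ga_i$ consists of five disjoint $(-4)$-curves, and its class is $2(2H-3F-\theta)$. The divisor $D$ is still the pull back of $H-F$, so it is nef and $D^2=1$.

\medskip
In the rest of the proof $a$, $\Si$ and $X$ are as in the case $n=4$. Let $Y$ be the surface obtained from $\Si$ by contracting $\Ga_1,\dots,\Ga_4$ to points $P_1,\dots,P_4$ of type $\frac14(1,1)$. It has rational singularities, so it is projective and $H^p(\OO_Y)=0$ for $p>0$. The divisor $2K_Y$ is Cartier and pulls back to $2D$. Let $(\De,0)$ be as in (b), with fibres $Y_u$, and let
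$$\Phi=(\Phi_1,\dots,\Phi_4)\colon\De\to\C^4$$
be the map to the local deformation spaces of the $P_i$. We shrink $\De$ whenever necessary.

\medskip
\noindent{\bf Step 2:} {\em The deformation over $\De$ is universal and $\dim\De\ge 8$.}

\smallskip
A vector field on $X$ tangent to the $\Ga_i$ lifts to $S$, which is of general type. So $H^0(T_Y)=0$ by (c).

Let $\mu$ be the number of $(-2)$-curves contracted by $X\to\Si$. The deformation spaces of the rational double points have total dimension $\mu$, hence $d=4+\mu$. We have $K_X^2=(2F-H)^2=-3$, so $\chi(T_X)=2K_X^2-10=-16$. The normal bundle of a $(-m)$-curve has Euler characteristic $1-m$. Thus (c) gives $\chi(T_Y)=-16+12+\mu$, and (b) gives $\dim\De\ge(4-\mu)+(4+\mu)=8$.

\medskip
\noindent{\bf Step 3:} {\em The reduced fibre $\De_0$ of $\Phi$ over $0$ has dimension at most $4$.}

\smallskip
Over $\De_0$ the family is trivial near each $P_i$. Blowing up the four singular sections, we get a flat deformation $\Si_u$ of $\Si$ in which the curves $\Ga_i$ persist. The classes $H$ and $F$ extend uniquely, because $H^1(\OO_\Si)=H^2(\OO_\Si)=0$. The $R_{ij}$ are $(-1)$-curves in the smooth locus of $\Si$, so they persist too, and the relations $Z_i\equiv H$ and $R_{ij}+R_{ji}\equiv F$ continue to hold.

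By \eqref{acyclic} we have $h^1(\Si,F)=0$, so the pencil $|F|$ extends. The coordinate $y_i$ extends as an equation of $Z_i$. In this way the $\Si_u$ are embedded in $\pp^1\times\pp^3$. The restriction maps
$$H^0(\pp^1\times\pp^3,\,bH+cF)\to H^0(\Si,\,bH+cF)$$
are onto for $(b,c)=(1,1)$, by \eqref{acyclic}, and for $(b,c)=(2,3)$, since $H^1(\OO_W)=0$. By semicontinuity, the two equations of $\Si$ extend to equations of $\Si_u$.

So $\Si_u$ is a divisor of class $2H+3F$ in a threefold $\{\sum a_i'y_i=0\}$. On the $i$-th face it cuts a conic $\Ga_i'$ and the three lines lying over certain points $\tau_{ij}'=\tau_{ji}'$. The $a_i'$ and the $\tau_{ij}'$ depend holomorphically on $u$ and are close to the $a_i$ and the $\tau_{ij}$. Comparing two faces along their common edge, we see that \eqref{edge} holds for the $\Ga'_i$ and the $\tau'_{ij}$.

Let $\beta_1,\beta_2,\beta_3$ be the coefficients of $y_1^2,y_2^2,y_3^2$ in the equation of $\Ga_4'$. They are non-zero, and \eqref{edge} gives
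$$\frac{\beta_2}{\beta_1}=\frac{a_2'}{a_1'}(\tau_{13}')\cdot\frac{a_2'}{a_1'}(\tau_{23}'),$$
together with the two equalities obtained by permuting $1,2,3$ cyclically. Set $r_{ij}:=(a_i'/a_j')(\tau_{ij}')$. The product of the three equalities is $r_{12}r_{23}r_{31}=1$ (this is Carnot's theorem). In the same way $r_{ij}r_{jk}r_{ki}=1$ for all $i,j,k$.

For $i=1,2,3$, replace $a_i'$ by $r_{4i}a_i'$ and $y_i$ by $y_i/r_{4i}$. Then all the $r_{ij}$ become $1$, that is, $\tau_{ij}'$ becomes the zero of $a_i'-a_j'$. Condition \eqref{edge} determines the conics, so $\Si_u=\Si(a')$ by Lemma \ref{glue}.

The surface $\Si(a')$, with its four conics, depends only on the class of $a'$ modulo $GL(2,\C)$. Hence the family over $\De_0$ is pulled back by a holomorphic map from $\De_0$ to the four-dimensional Grassmannian $G(2,4)$. If $\dim\De_0\ge5$, this map is constant on a curve through $0$, and the family is trivial over that curve. This contradicts universality.

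\medskip
\noindent{\bf Step 4:} {\em Construction of the surfaces for $n=2$ and $n=3$.}

\smallskip
By Steps 2 and 3, the image under $\Phi$ of any neighbourhood of $0$ contains a neighbourhood of $0\in\C^4$. Indeed, adding four general functions to $\Phi$ we get a finite map of germs $(\De,0)\to(\C^8,0)$, and this map is onto because $\dim\De\ge8$.

By Lemma \ref{basic} (2), the space $H^0(Y,2K_Y)$ has dimension $2$ and no non-zero element vanishes at all the $P_i$. After renumbering, we may assume that no non-zero element vanishes at both $P_1$ and $P_2$. Given $n\in\{2,3\}$, choose $u\in\De$ close to $0$ with $\Phi_i(u)=0$ for $i\le n$ and $\Phi_i(u)\ne0$ for $i>n$. By (a), the surface $Y_u$ has $n$ points of type $\frac14(1,1)$, which we still call $P_1,\dots,P_n$, and its other singularities are rational double points. It is projective, since $H^2(\OO_Y)=0$. Let $\rho\colon X_u\to Y_u$ be the minimal resolution and let $C_1,\dots,C_n$ be the $(-4)$-curves over $P_1,\dots,P_n$.

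\medskip
\noindent{\bf Step 5:} {\em The surface $X_u$ is rational.}

\smallskip
We have $2K_{X_u}\equiv\rho^*(2K_{Y_u})-\sum C_i$. So a section of $2K_{X_u}$ is a section of $2K_{Y_u}$ vanishing at $P_1,\dots,P_n$. By the choice of $P_1,P_2$ and semicontinuity on the locus $\Phi_1=\Phi_2=0$, any such section is zero. Semicontinuity also gives $q(X_u)=h^1(\OO_{Y_u})=0$. Hence $X_u$ is rational by Castelnuovo's criterion.

\medskip
\noindent{\bf Step 6:} {\em The set $C_1,\dots,C_n$ is even, $D$ is nef and $D^2=1$.}

\smallskip
By Proposition \ref{bundle} (2), $Y$ has a double cover branched exactly at $P_1,\dots,P_4$. Remove from $Y$ small neighbourhoods of the singular points. What is left is diffeomorphic to the corresponding part of $Y_u$, so we can transport the cover to that part. The cover is trivial around the rational double points, and we extend it trivially there. Around $P_i$ it is the cover by the cone $xy=z^2$, and we extend it by \eqref{local} with $t=\Phi_i(u)$. This extension is \'etale when $t\ne 0$. We obtain a double cover of $Y_u$ branched exactly at $P_1,\dots,P_n$. The induced cover of $X_u$ is branched exactly on $C_1,\dots,C_n$, so these curves form an even set.

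The corresponding divisor $D$ satisfies $2D\equiv\rho^*(2K_{Y_u})$, so $D^2=K_Y^2=1$. Since $Y$ has quotient singularities and $K_Y$ is nef and big, a large multiple of $2K_Y$ is base point free and has no higher cohomology. It therefore remains base point free on $Y_u$, and $D$ is nef.
\end{proof}

\section{The examples with $K_S^2=4$}\label{examples}

Here we prove Theorem \ref{four}. Both examples are $\Z_2^3$-covers of a blown-up plane; we refer to \cite{Pa} for abelian covers.

Let $G\subset\Z_2^4$ be the group of vectors of even weight and let $\varepsilon_1,\dots,\varepsilon_4$ be the standard basis of $\Z_2^4$. We consider seven lines in $\pp^2$, labelled by the seven non-zero elements of $G$. The line $\ell_{ij}=\ell_{ji}$ has label $\varepsilon_k+\varepsilon_l$, and the line $\ell_0$ has label $\varepsilon_1+\dots+\varepsilon_4$. For each $i$, the labels of the three lines $\ell_{ij}$ add up to zero.

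\medskip
\noindent{\bf Example 1} ($m=3$): $P_1,P_2,P_3$ are non-collinear points. For $i<j\le 3$ the line $\ell_{ij}$ joins $P_i$ and $P_j$, the line $\ell_{i4}$ is a general line through $P_i$, and $\ell_0$ is general.

\medskip
\noindent{\bf Example 2} ($m=4$): $P_1,\dots,P_4$ are points in general position. The line $\ell_{ij}$ joins $P_i$ and $P_j$, and $\ell_0$ is general.

\medskip
In both cases the union of the seven lines has triple points at $P_1,\dots,P_m$, and its other singularities are nodes. Let $V\to\pp^2$ be the blow-up of $P_1,\dots,P_m$, with exceptional curves $E_1,\dots,E_m$, and let $h$ be the pull back of a line. The strict transforms of the lines, which we denote by the same letters, form a divisor $B\equiv 7h-3\sum E_i$ with simple normal crossings.

A non-trivial character $\psi$ of $G$ takes the value $-1$ on four labels. Let $f_\psi$ be the product of the affine equations of the corresponding four lines. Let $\gamma\colon X\to V$ be the normalization of $V$ in the field generated by the square roots of the $f_\psi$. It is a $G$-cover, and the inertia group of each line is generated by its label.

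\begin{proof}[Proof of Theorem \ref{four}]
The labels of the three lines through $P_i$ add up to zero, so each $f_\psi$ has even order along $E_i$. Hence the branch locus of $\gamma$ is $B$. Two distinct labels are linearly independent, so $X$ is smooth.

The curve $E_i$ meets $B$ transversally at three points, and the corresponding labels generate a subgroup of order $4$. So $\gamma^*E_i$ is the disjoint union of two curves, each of which is a $\Z_2^2$-cover of $\pp^1$ branched at three points. These two curves are smooth and rational. They are exchanged by $G$ and $(\gamma^*E_i)^2=-8$, so they are $(-4)$-curves. In this way we get $n=2m$ disjoint $(-4)$-curves $C_1,\dots,C_n$ on $X$.

In both examples $\ell_{12}+\ell_{34}+\sum E_i\equiv 2h$. The divisors $\gamma^*\ell_{12}$ and $\gamma^*\ell_{34}$ are divisible by $2$, so the $C_i$ form an even set. Adjoining a square root of the quotient of the equations of $\ell_{12}$ and $\ell_{34}$, we get a double cover $S\to X$ branched exactly on the $C_i$.

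The surface $S$ is birationally a $\Z_2^4$-cover of $\pp^2$, so $q(S)$ is the sum of the irregularities of the fifteen intermediate double planes. Each of these is branched on a union of lines, no four of which are concurrent. It has therefore only rational double points, and it is regular. Thus $q(S)=0$, and so $q(X)=0$.

By the Hurwitz formula,
$$2K_X\equiv\gamma^*(2K_V+B)\equiv\gamma^*(h-E_1-\dots-E_m).$$
The divisor $N:=\gamma^*(2h-E_1-E_2-E_3)$ is nef and $K_XN=-4$. So all the plurigenera of $X$ vanish, and $X$ is rational.

Finally, $2D\equiv 2K_X+\sum C_i\equiv\gamma^*h$. Hence $D$ is nef and $D^2=2$. By Lemma \ref{basic} (1), $S$ is minimal of general type with $K_S^2=4$ and $\chi(\OO_S)=2$, and so $p_g(S)=1$.
\end{proof}

\medskip
\noindent{\bf Remark 1:} If in Step 4 of the proof of Theorem \ref{two} we smooth all four points, we obtain a numerical Godeaux surface with an \'etale double cover. Degenerations of such surfaces with Wahl singularities are studied in \cite{DRU}.

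\medskip
\noindent{\bf Remark 2:} We have not classified the even sets whose double cover is of general type. In particular, we do not know whether the values $K_S^2=6$ and $K_S^2=8$ allowed by \cite{MS} occur, nor whether $S$ can be irregular.

\end{document}
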